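\documentclass[10pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{remarkbox}{\begin{remark}\pushQED{\qed}}{\popQED\end{remark}}

\newcommand{\define}[1]{\emph{#1}}
\newcommand{\co}[2]{#1_{\langle #2\rangle}}
\newcommand{\bfe}{{\mathbf e}}
\DeclareMathOperator{\tor}{Tor}
\renewcommand{\to}{\longrightarrow}

\title{Poset embeddings and Betti numbers, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caviglia and Kummini that an
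embedding of Hilbert functions which maximizes graded Betti numbers for a
standard graded algebra $R$ extends to one which maximizes them among the
$z$-stable ideals of $R[z]/(z^t)$. We work with one graded component of
the ideal at a time and compute the rank of one linear map. The only
homological fact used is that the Koszul complex computes Betti numbers.
We also find that the two Betti tables differ by consecutive
cancellations, with no additional hypothesis on $R$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the embeddings of Hilbert functions introduced by
G.~Caviglia and M.~Kummini~\cite{CK13}. For a standard graded algebra $R$
over a field $\Bbbk$, an embedding selects one ideal for each possible
Hilbert series, in an order-preserving way. The main theorem of their
second paper~\cite[Theorem~3.1]{CK14} says that, if the selected ideals
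have the largest graded Betti numbers, then this property survives the
adjunction of a variable. Our purpose is to prove that theorem more
simply.

The model for an embedding is the choice of lex-segment ideals in a
polynomial ring. That these have the largest Betti numbers is due to
A.~M.~Bigatti~\cite{Big93}, H.~A.~Hulett~\cite{Hul93} and
K.~Pardue~\cite{Par96}. For strongly stable ideals to which powers of the
variables have been added, the corresponding bound was found by J.~Mermin,
I.~Peeva and M.~Stillman~\cite{MPS08} for squares and by
S.~Murai~\cite{Mur08} for arbitrary powers. The theorem of Caviglia and
Kummini supplies a common inductive step for these results. It also
reduces the lex-plus-powers conjecture to the Artinian
case~\cite[Theorem~4.1]{CK14}. This reduction is used by Caviglia and
A.~Sammartano~\cite{CS18}, and in the recent preprint~\cite{OAI26} on the
conjecture in characteristic zero.

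Our notation is that of~\cite{CK14}. The ring
$A=\Bbbk[x_1,\ldots,x_n]$ presents $R$ minimally, $B=A[z]$, and
$S=R[z]/(z^t)$, where $1\leq t\leq\infty$ and $z^\infty=0$. The field is
arbitrary, ideals are homogeneous, and tensor products are over $\Bbbk$.
We abbreviate $\dim_\Bbbk U$ to $|U|$, and put
$\beta^A_{i,j}(M)=|\tor_i^A(M,\Bbbk)_j|$, and likewise for $B$.

The precise statement is Theorem~\ref{theorem:main}. Its proof uses
Lemmas~\ref{lemma:ends} and~\ref{lemma:rank}, each of which follows
directly from the definitions. The same proof shows that the two Betti
tables differ by consecutive cancellations
(Corollary~\ref{corollary:cancel}); in~\cite[Proposition~3.9]{CK14} this
takes a second argument, and such cancellations are assumed for $R$.
Section~\ref{sec:existence} is not part of the proof. It checks that the
embedding named in the theorem is well defined, so that no result
of~\cite{CK13} or~\cite{CK14} has to be taken on trust.

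Let us compare the argument with the earlier ones. The proof
in~\cite{CK14} has three stages. It first imports from~\cite{CK13} a
restriction theorem in the style of M.~Green~\cite{Gre89}, which rests on
an exchange argument~\cite[Lemma~3.7]{CK13}; see
also~\cite[Section~2]{CDS21}. It then lifts the given ideal $J$ to $B$,
changes rings to work with the $A$-module $J/zJ$, decomposes this module,
and replaces $J$ by an auxiliary ideal. Finally it estimates the $\tor$
modules of the two extreme summands through exact sequences, and balances
the errors against the remaining summands. Similar estimates are used
in~\cite{CS18}. The closest work to ours is the treatment of pure powers
in~\cite[Section~1.2]{OAI26}. It keeps $J/zJ$ and its decomposition, but
replaces the last stage by a comparison of sums of two adjacent ranks in
the Koszul complex. The role of the two extreme powers of $z$ is thus due
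to~\cite{CK14}, and the monotonicity of Koszul ranks is already used
in~\cite{OAI26}.

We add two observations. The first is that the hypothesis should be
applied to the ideals $U\oplus R_{>d}$, where $U\subseteq R_d$, and not to
ideals obtained from $J$ by setting $z=0$ or by taking colons. It then
bounds a \emph{single} Koszul rank, which depends only on the vector space
$U$. The corresponding rank over $S$ can be read off from the formula for
the differential. This removes the lifting, the change of rings, the
auxiliary ideal and the exact sequences, and it treats finite and infinite
$t$ alike. The second is that the chain of inclusions used
in~\cite[Lemma~3.8]{CK13} to compare two segments still works when only
one of the two spaces is a segment. This removes the exchange argument.

\section{Embeddings}
\label{sec:embeddings}

The notions in this section come from~\cite{CK13}. Write $H_I$ for the
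Hilbert series of an ideal $I$ itself. Let $\mathcal I_R$ be the set of
$R$-ideals, ordered by inclusion, and $\mathcal H_R$ the set of their
Hilbert series, with the coefficientwise order $\preccurlyeq$. An
\define{embedding} is an order-preserving map
$\epsilon_R:\mathcal H_R\to\mathcal I_R$ such that $\epsilon_R(H)$ has
Hilbert series $H$ for every $H$. Fix one.

For a subspace $U\subseteq R_d$, the space $U\oplus R_{>d}$ is an ideal,
and every ideal with the same Hilbert series has the same form. We may
therefore define $U^*\subseteq R_d$ by
\begin{equation}
\label{equation:star}
\epsilon_R(H_{U\oplus R_{>d}})=U^*\oplus R_{>d}.
\end{equation}
Then $|U^*|=|U|$, and $U_1^*\subseteq U_2^*$ whenever $|U_1|\leq|U_2|$.
Hence the spaces $U^*$, which we call \define{initial}, form a complete
flag in $R_d$. For an initial space $U$, let $U^+$ be the next member of
the flag, with the convention $R_d^+=R_d$.

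\begin{remarkbox}
\label{remark:growth}
For every ideal $I$ we have $\epsilon_R(H_I)_d=(I_d)^*$. Indeed, the ideal
$I_dR$ lies in both $I$ and $I_d\oplus R_{>d}$, and the three agree in
degree $d$. Their embedded versions satisfy the same inclusions and have
the same dimensions, so these too agree in degree $d$. Thus our flags are
the embedding filtration of~\cite{CK13}. Taking $I=UR$, and using that
$\epsilon_R(H_I)$ is an ideal, we get
\begin{equation}
\label{equation:growth}
R_mU^*\subseteq(R_mU)^*
\end{equation}
for all subspaces $U\subseteq R_d$ and all $m\geq0$.
\end{remarkbox}

Given $d\geq0$, put $s=\min\{d,t-1\}$, so that
$S_d=\bigoplus_{k=0}^sR_{d-k}z^k$. A subspace $W\subseteq S_d$ is
\define{$z$-stable} if
\[
W=\bigoplus_{k=0}^s\co Wk z^k,\qquad\text{where }
\co Wk\subseteq R_{d-k}\text{ and }
R_1\co Wk\subseteq\co W{k-1}\text{ for }1\leq k\leq s.
\]
An $S$-ideal $J$ is \define{$z$-stable} if every $J_d$ is. A
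\define{segment}~\cite[Definition~3.4]{CK13} is a $z$-stable subspace
$V\subseteq S_d$ whose coefficients $\co Vk$ are initial and satisfy
\begin{equation}
\label{equation:segment}
\co Vk\subseteq R_{l-k}\co Vl^+\qquad\text{for }0\leq k<l\leq s.
\end{equation}
The extension $\epsilon_S$ of $\epsilon_R$ is given as follows: for a
$z$-stable ideal $J$, the component of the ideal $\epsilon_S(H_J)$ in
degree $d$ is the segment of $S_d$ of dimension $|J_d|$.
(Proposition~\ref{proposition:existence} confirms that this makes sense.)

\begin{lemma}
\label{lemma:ends}
Let $W\subseteq S_d$ be $z$-stable and let $V\subseteq S_d$ be a segment
with $|V|=|W|$. Put $\delta_k=|\co Wk|-|\co Vk|$. Then
$\delta_0+\cdots+\delta_m\geq0$ for $0\leq m\leq s$. In particular,
\[
\co V0\subseteq\co W0^*\qquad\text{and}\qquad\co Ws^*\subseteq\co Vs.
\]
\end{lemma}

\begin{proof}
The $\delta_k$ add up to zero. If a partial sum were negative, there would
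be $k<l$ with $\delta_k<0<\delta_l$. Then $\co Vl^+\subseteq\co Wl^*$, and
\eqref{equation:segment}, \eqref{equation:growth} and the $z$-stability of
$W$ would give
\[
\co Vk\subseteq R_{l-k}\co Vl^+\subseteq R_{l-k}\co Wl^*
\subseteq(R_{l-k}\co Wl)^*\subseteq\co Wk^*,
\]
contrary to $\delta_k<0$. So the partial sums are non-negative. Hence
$\delta_0\geq0\geq\delta_s$, which gives the two inclusions.
\end{proof}

\section{Graded Betti numbers}
\label{sec:betti}

Here is the theorem, in the generality of~\cite[Theorem~3.1]{CK14}.

\begin{theorem}[Caviglia--Kummini]
\label{theorem:main}
Let $1\leq t\leq\infty$ and $S=R[z]/(z^t)$. Let $\epsilon_R$ be an
embedding of $\mathcal H_R$ such that
$\beta^A_{i,j}(R/I)\leq\beta^A_{i,j}(R/\epsilon_R(H_I))$ for every
$R$-ideal $I$ and all $i,j$. Then every $z$-stable $S$-ideal $J$ satisfies
\[
\beta^B_{i,j}(S/J)\leq\beta^B_{i,j}(S/\epsilon_S(H_J))
\qquad\text{for all }i,j.
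\]
\end{theorem}

Let $E^i=\bigwedge^i\Bbbk^n$, so that $(E^\bullet\otimes M,\partial)$ is
the Koszul complex of an $A$-module $M$ on $x_1,\ldots,x_n$. For
$B$-modules we use $F^i=E^i\oplus eE^{i-1}$ instead, where $e$ is one more
exterior variable and $\partial e=z$. Exterior powers and graded
components of negative index are zero. For subspaces $U\subseteq R_d$ and
$W\subseteq S_d$, the differentials induce linear maps
\[
E^{i+1}\otimes R_{d-1}\to E^i\otimes(R_d/U)
\qquad\text{and}\qquad
F^{i+1}\otimes S_{d-1}\to F^i\otimes(S_d/W).
\]
Let $\rho_i(U)$ and $\sigma_i(W)$ be their respective ranks, and let
\begin{equation}
\label{equation:corank}
\gamma_i(U)=\binom ni|R_d/U|-\rho_i(U)
\end{equation}
be the dimension of the cokernel of the first map. Enlarging $U$ replaces
both the image and the cokernel by quotients. Hence \emph{neither
$\rho_i(U)$ nor $\gamma_i(U)$ increases when $U$ is enlarged}.

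\begin{lemma}
\label{lemma:rank}
If $W\subseteq S_d$ is $z$-stable, then for all $i\geq0$,
\[
\sigma_i(W)=\binom ni|S_d/W|-\gamma_i(\co W0)+\rho_{i-1}(\co Ws).
\]
\end{lemma}

\begin{proof}
The map that defines $\sigma_i(W)$ preserves the degree in $z$, if we give
$e$ degree one. In $z$-degree $k$, where $0\leq k\leq s+1$, it is
\[
az^k+e\,bz^{k-1}\longmapsto
(\partial a+b)z^k-e\,(\partial b)z^{k-1}\pmod{F^i\otimes W},
\]
with $a\in E^{i+1}\otimes R_{d-1-k}$ and $b\in E^i\otimes R_{d-k}$.
For $k=0$ there is no $b$, and the rank is $\rho_i(\co W0)$. For $k=s+1$
the terms in $z^k$ vanish, and the rank is $\rho_{i-1}(\co Ws)$.

Let $1\leq k\leq s$. The element $c=\partial a+b$ ranges over all of
$E^i\otimes R_{d-k}$, and the value of the map is the class of
$cz^k-e\,(\partial c)z^{k-1}$. This class is zero exactly when
$c\in E^i\otimes\co Wk$, because $z$-stability then forces
$\partial c\in E^{i-1}\otimes\co W{k-1}$. So the rank is
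$\binom ni|R_{d-k}/\co Wk|$. Now sum over $k$ and
apply~\eqref{equation:corank} to $\co W0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $U$ be a subspace of any component $R_m$. The ring
$R/(U\oplus R_{>m})$ has components $R_{m-1}$, $R_m/U$ and $0$ in degrees
$m-1$, $m$ and $m+1$. Its Koszul complex therefore shows that its Betti
number $\beta^A_{i,i+m}$ is $\gamma_i(U)$. By~\eqref{equation:star}
and~\eqref{equation:corank}, the hypothesis gives
\[
\gamma_i(U)\leq\gamma_i(U^*)\qquad\text{and}\qquad
\rho_i(U)\geq\rho_i(U^*)\qquad\text{for all }i.
\]
Let $L=\epsilon_S(H_J)$, fix $d\geq0$, and put $W=J_d$ and $V=L_d$.
Combining these inequalities with the inclusions of
Lemma~\ref{lemma:ends}, we get
\[
\gamma_i(\co W0)\leq\gamma_i(\co W0^*)\leq\gamma_i(\co V0)
\qquad\text{and}\qquad
\rho_{i-1}(\co Ws)\geq\rho_{i-1}(\co Ws^*)\geq\rho_{i-1}(\co Vs).
\]
Since $|W|=|V|$, Lemma~\ref{lemma:rank} yields
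\begin{equation}
\label{equation:ranks}
\sigma_i(J_d)\geq\sigma_i(L_d)\qquad\text{for all }i,d\geq0.
\end{equation}
As $S_{d-1}$ maps onto $(S/J)_{d-1}$, the number $\sigma_i(J_d)$ is the
rank of the differential that arrives at $F^i\otimes(S/J)_d$ in the Koszul
complex of $S/J$. Thus, with $\sigma_{-1}=0$,
\begin{equation}
\label{equation:betti}
\beta^B_{i,i+d}(S/J)=
\binom{n+1}i|S_d/J_d|-\sigma_i(J_d)-\sigma_{i-1}(J_{d+1}).
\end{equation}
The same formula holds for $L$, with the same first term, and Betti
numbers with $j<i$ vanish. The theorem now follows
from~\eqref{equation:ranks}.
\end{proof}

\subsection*{Consecutive cancellations}
Peeva~\cite{Pee04} showed that the Betti table of an ideal in a polynomial
ring arises from that of its lex-segment ideal by removing equal amounts
from pairs of positions $(i,j)$ and $(i+1,j)$. Since we have compared the
ranks individually, we get the analogous statement here. Write
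$\beta^B(M)=\sum_{i,j}\beta^B_{i,j}(M)\bfe_{i,j}$, where $\bfe_{i,j}$ is
the table with a single $1$ in position $(i,j)$.

\begin{corollary}
\label{corollary:cancel}
In the situation of Theorem~\ref{theorem:main}, there are integers
$c_{i,j}\geq0$ such that
\[
\beta^B(S/\epsilon_S(H_J))=
\beta^B(S/J)+\sum_{0\leq i\leq j}c_{i,j}(\bfe_{i,j}+\bfe_{i+1,j}).
\]
\end{corollary}

\begin{proof}
With $L=\epsilon_S(H_J)$, take
$c_{i,j}=\sigma_i(J_{j-i})-\sigma_i(L_{j-i})$, and
use~\eqref{equation:ranks} and~\eqref{equation:betti}.
\end{proof}

\section{Segments define an embedding}
\label{sec:existence}

The statement of Theorem~\ref{theorem:main} presupposes the map
$\epsilon_S$ of~\cite[Theorem~3.3]{CK13}. Its original construction passes
through the exchange argument mentioned in Section~\ref{sec:intro}. To
show that we do not depend on that argument even indirectly, we verify the
construction here. No hypothesis on Betti numbers is needed.

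\begin{proposition}
\label{proposition:existence}
The segments of $S_d$ form a complete flag. If $J$ is a $z$-stable ideal
and $L_d\subseteq S_d$ is the segment of dimension $|J_d|$, then
$L=\bigoplus_dL_d$ is an ideal.
\end{proposition}

\begin{proof}
If $U$ is initial, then so is $R_1U$, since \eqref{equation:growth} gives
an inclusion $R_1U\subseteq(R_1U)^*$ between spaces of equal dimension.

Two segments of the same dimension coincide, by Lemma~\ref{lemma:ends}
applied in both directions. As $0$ is a segment, the first assertion will
follow once we enlarge a given segment $V\neq S_d$ by one dimension. Let
$p$ be the largest index such that $\co Vp\neq R_{d-p}$ and such that
replacing $\co Vp$ by $\co Vp^+$ preserves $z$-stability. (The least index
with the first property also has the second, so $p$ exists.) The only
instances of~\eqref{equation:segment} that need checking after this
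replacement are $\co Vp^+\subseteq R_{l-p}\co Vl^+$ for $p<l\leq s$. For
each such $l$ we have $\co Vl\neq R_{d-l}$ by $z$-stability, so
$R_1\co Vl^+\not\subseteq\co V{l-1}$ by the choice of $p$. These two
spaces are initial, whence $\co V{l-1}^+\subseteq R_1\co Vl^+$. Composing
these inclusions gives the required ones.

For a $z$-stable $W\subseteq S_d$ we have $S_1W=R_1\co W0\oplus zW$. So
the coefficients of $S_1W$ are $R_1\co W0,\co W0,\ldots,\co Ws$, the last
being omitted when $s=t-1$. Apply this to $W=J_d$ and to $V=L_d$.
Lemma~\ref{lemma:ends} and~\eqref{equation:growth} give
$|R_1\co V0|\leq|R_1\co W0|$ and $|zV|\leq|zW|$. Therefore
$|S_1L_d|\leq|S_1J_d|\leq|L_{d+1}|$. Moreover $S_1V$ is a segment: it is
$z$-stable with initial coefficients, and the only new instances
of~\eqref{equation:segment} are $R_1\co V0\subseteq R_{l+1}\co Vl^+$,
which follow from $\co V0\subseteq R_l\co Vl^+$. Since the segments of
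$S_{d+1}$ form a flag, $S_1L_d\subseteq L_{d+1}$.
\end{proof}

\begin{remarkbox}
The partial sums in Lemma~\ref{lemma:ends} say that
$H_{L+(z^m)}\preccurlyeq H_{J+(z^m)}$ for all $m<t$, so the restriction
theorem~\cite[Theorem~2.1(ii)]{CK14} has been reproved along the way.
There is only one $z$-stable ideal with Hilbert series $H_J$ and initial
coefficients that minimizes all these series, since they determine the
dimensions of its coefficients. Hence $L$ is also the only ideal with the
properties recorded for $\epsilon_S(H_J)$
in~\cite[Theorem~2.1 and Remark~2.3]{CK14}.
\end{remarkbox}

\begin{thebibliography}{MPS08}

\bibitem[Big93]{Big93}
A.~M.~Bigatti, \emph{Upper bounds for the Betti numbers of a given Hilbert
function}, Comm. Algebra \textbf{21} (1993), 2317--2334.

\bibitem[CDS21]{CDS21}
G.~Caviglia, A.~De~Stefani and E.~Sbarra, \emph{The Eisenbud-Green-Harris
conjecture}, arXiv:2106.14759 (2021).

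\bibitem[CK13]{CK13}
G.~Caviglia and M.~Kummini, \emph{Poset embeddings of Hilbert functions},
Math. Z. \textbf{274} (2013), 809--819; arXiv:1009.4488.

\bibitem[CK14]{CK14}
G.~Caviglia and M.~Kummini, \emph{Poset embeddings of Hilbert functions
and Betti numbers}, J. Algebra \textbf{410} (2014), 244--257;
arXiv:1210.5562.

\bibitem[CS18]{CS18}
G.~Caviglia and A.~Sammartano, \emph{On the lex-plus-powers conjecture},
Adv. Math. \textbf{340} (2018), 284--299; arXiv:1802.03035.

\bibitem[Gre89]{Gre89}
M.~Green, \emph{Restrictions of linear series to hyperplanes, and some
results of Macaulay and Gotzmann}, Algebraic curves and projective
geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989,
76--86.

\bibitem[Hul93]{Hul93}
H.~A.~Hulett, \emph{Maximum Betti numbers of homogeneous ideals with a
given Hilbert function}, Comm. Algebra \textbf{21} (1993), 2335--2350.

\bibitem[MPS08]{MPS08}
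J.~Mermin, I.~Peeva and M.~Stillman, \emph{Ideals containing the squares
of the variables}, Adv. Math. \textbf{217} (2008), 2206--2230.

\bibitem[Mur08]{Mur08}
S.~Murai, \emph{Borel-plus-powers monomial ideals}, J. Pure Appl. Algebra
\textbf{212} (2008), 1321--1336.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The Artinian lex-plus-powers Betti theorem}, preprint,
September 23, 2026, \url{https://github.com/openai/math}.

\bibitem[Par96]{Par96}
K.~Pardue, \emph{Deformation classes of graded modules and maximal Betti
numbers}, Illinois J. Math. \textbf{40} (1996), 564--585.

\bibitem[Pee04]{Pee04}
I.~Peeva, \emph{Consecutive cancellations in Betti numbers}, Proc. Amer.
Math. Soc. \textbf{132} (2004), 3503--3507.

\end{thebibliography}

\end{document}
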